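\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{State-independent recovery and optimal exponents in the Data Processing Inequality for quasi-entropies}
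\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stability bounds for the monotonicity of Petz's quasi-relative entropies $S_f(\rho\|\sigma)$ whose constants depend on neither the states nor the dimension. For the R\'enyi relative entropy of order $\alpha\in(0,1)$, the loss is at least $\alpha/128$ times the fourth power of the error with which an explicit channel recovers both states. No channel allows a smaller power, and the Petz map of $(\rho+\sigma)/2$ attains this power up to a logarithm. For constants that may depend on the norm of the relative modular operator, as in the theorem of Carlen and Vershynina, we improve their exponents, and determine the optimal ones for the logarithm and the powers $x^\alpha$, $0<\alpha<1$. All algebras are finite dimensional.
\end{abstract}

\section{Introduction}

Umegaki's relative entropy \cite{U62} of two density matrices, $S(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$, cannot increase under a quantum channel. This theorem of Lindblad \cite{L75} is known as the {\em Data Processing Inequality} (DPI). Its essential case is the tracial conditional expectation $\rho\mapsto\rho_\cN$ from a matrix algebra $\cM$ onto a subalgebra $\cN$. Petz \cite{P86,P88} showed that no relative entropy is lost exactly when some channel restores both states, and that one may then use the {\em Petz recovery map}
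\[
\sR_\sigma(X)=\sigma^{1/2}\sigma_\cN^{-1/2}X\sigma_\cN^{-1/2}\sigma^{1/2}\ .
\]
The stability problem is to bound the error
\[
\err(\sR):=\max\{\|\sR(\rho_\cN)-\rho\|_1\,,\ \|\sR(\sigma_\cN)-\sigma\|_1\}
\]
of a suitable channel $\sR$ in terms of the entropy lost. Following the work of Fawzi and Renner \cite{FR15}, Junge, Renner, Sutter, Wilde and Winter \cite{JRSWW} showed that for an average of rotated Petz maps, the loss is at least $\err(\sR)^2/4$. The constant here is the same for all states.

The DPI extends to the {\em $f$-relative quasi-entropies} of Petz \cite{P86Q},
\[
S_f(\rho\|\sigma)=\langle\rho^{1/2},f(\Delta_{\sigma,\rho})\rho^{1/2}\rangle_{HS}\ ,\qquad \Delta_{\sigma,\rho}(X)=\sigma X\rho^{-1}\ ,
\]
where $f$ is operator monotone decreasing. For most $f$, so does the description of the cases of equality \cite{HMPB}. Write
\begin{equation}\label{defs}
\delta_f:=S_f(\rho\|\sigma)-S_f(\rho_\cN\|\sigma_\cN)\ ,\qquad
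D_\beta:=\|\sigma_\cN^{\beta}\rho_\cN^{-\beta}\rho^{1/2}-\sigma^\beta\rho^{1/2-\beta}\|_2\ .
\end{equation}
Carlen and Vershynina \cite{CV18}, extending their treatment of the logarithm \cite{CV20}, bounded $D_\beta$, $0<\beta<1$, in terms of $\delta_f$ and $\|\Delta_{\sigma,\rho}\|$ for all {\em regular} $f$. This controls the Petz map, because $\err(\sR_\rho)\le 2D_{1/2}$ for invertible $\rho$. The powers of $\delta_f$ that they obtain are at most $1/4$. For the R\'enyi relative entropy $S_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\Tr\rho^\alpha\sigma^{1-\alpha}$, $0<\alpha<1$, their lower bound on the loss is of order $\err(\sR_\rho)^{6-2\alpha}$, with a constant that tends to zero as $\|\Delta_{\sigma,\rho}\|\to\infty$.

The method was developed further by Wilde \cite{W18}, by Vershynina \cite{V19}, and by Gao and Wilde \cite{GW21}, who replaced $\|\Delta_{\sigma,\rho}\|$ by $\Tr\sigma^2\rho^{-1}$ or $\Tr\rho^2\sigma^{-1}$. For the Umegaki entropy, Yang \cite{Y26} has recently bounded $\err(\sR_\sigma)$ by the square root of the loss, times a factor that involves numbers of distinct eigenvalues or logarithms of spectral quantities. The constants in all of these recovery bounds depend on the states. We know of no earlier recovery bound for $S_\alpha$, $0<\alpha<1$, that is free of such dependence.

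Our main result, Theorem~\ref{main}, removes the dependence for every regular $f$. For the R\'enyi entropies it gives an explicit channel $\sR_{\rho,\sigma}$ with
\begin{equation}\label{introR}
S_\alpha(\rho\|\sigma)-S_\alpha(\rho_\cN\|\sigma_\cN)\ \ge\ \frac{\alpha}{128}\,\err(\sR_{\rho,\sigma})^4\ ,\qquad 0<\alpha<1\ .
\end{equation}
The Umegaki case might suggest that the right power is $2$. In fact {\em the power $4$ is optimal for every $\alpha\in(0,1)$, whatever recovery channel is used} (Theorem~\ref{sharp}). The unrotated Petz map of the midpoint $(\rho+\sigma)/2$ satisfies \eqref{introR} up to a logarithm. The change of reference state is needed, since $\sR_\rho$ and $\sR_\sigma$ admit no state-independent bound at all, even for the Umegaki entropy (Remark~\ref{both} and Theorem~\ref{nogo}).

Our second result, Theorem~\ref{second}, concerns the quantity $D_\beta$ itself, with the dependence on $\|\Delta_{\sigma,\rho}\|$ allowed in \cite{CV18}. For $f(x)=-x^\alpha$ it gives the exponent $\min\{1/2,\beta/\alpha\}$, up to logarithms, and this exponent is optimal. In particular, for $\sR_\rho$ the power $6-2\alpha$ above becomes $2$, up to a logarithm. We do not know whether the logarithms in the two theorems can be removed.

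\section{Operator monotone functions}

By L\"owner's theorem \cite[Chapter II]{D74}, an operator monotone decreasing function on $(0,\infty)$ has the form
\begin{equation}\label{low}
f(x)=-a_fx-b_f+\int_{[0,\infty)}\Big(\frac1{t+x}-\frac t{t^2+1}\Big)\dd\mu_f(t)\ ,
\end{equation}
with $a_f\ge0$, $b_f\in\R$, and a positive measure $\mu_f$ that integrates $(1+t^2)^{-1}$. The letter $f$ always denotes such a function. We set $f(0)=f(0+)\in(-\infty,\infty]$, and let $m_f$ be the density of the absolutely continuous part of $\mu_f$.

\begin{definition}
The function $f$ is {\em regular} if $1/m_f$ is essentially bounded on each compact subinterval of $(0,\infty)$. For $T>1$ we then let $C_T^f$ be the essential supremum of $1/m_f$ on $[1/T,T]$.
\end{definition}

This is the definition of \cite{CV18}, except that we allow $\mu_f$ to have a singular part.

\begin{example}\label{powex}
For $f=-\log$ we have $m_f=1$, and we write $\delta_{\log}$ for $\delta_f$. The formula
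\begin{equation}\label{pow}
x^z=\frac{\sin\pi z}\pi\int_0^\infty t^z\Big(\frac1t-\frac1{t+x}\Big)\dd t\ ,\qquad x\ge0,\quad 0<\Re z<1\ ,
\end{equation}
shows that $m_f(t)=\pi^{-1}\sin(\pi\alpha)\,t^\alpha$ for $f(x)=-x^\alpha$, $0<\alpha<1$.
\end{example}

\begin{example}\label{starex}
We shall compare every $f$ with
\[
f_*(x):=-\frac{x\log x}{x-1}=\int_0^\infty\Big(\frac1{t+x}-\frac1t\Big)\frac t{1+t}\dd t\ ,
\]
and we write $\delta_*$ for $\delta_{f_*}$. Here $f_*(0)=0$ and $f_*(1)=-1$. The density $t/(1+t)$ lies below $t^\alpha$ for every $\alpha\in[0,1]$.
\end{example}

\section{The loss in Petz's DPI for quasi-entropies}\label{sec:dpi}

Let $\cN\subset\cM\subset M_n(\C)$ be $*$-subalgebras containing $\one$. Let $\sE$ be the Hilbert--Schmidt orthogonal projection onto $\cN$, and put $\rho_\cN=\sE(\rho)$. The map $\sE$ is the average of the conjugations by the unitaries that commute with $\cN$. It is therefore a channel, that is, completely positive and trace preserving, and it is an $\cN$-bimodule map and a contraction in the trace norm. We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|$ for the operator norm.

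The density matrices $\rho,\sigma\in\cM$ need not be invertible. All powers of a positive matrix are taken on its support, so that $\rho^0$ is the support projection of $\rho$. Since $\Tr\rho(\one-\rho_\cN^0)=0$, we have $\rho^0\le\rho_\cN^0$. Whenever $\delta_f$ appears, we assume that $S_f(\rho\|\sigma)<\infty$.

Put $\Delta=\Delta_{\sigma,\rho}$ and $\Delta_\cN=\Delta_{\sigma_\cN,\rho_\cN}$, acting on $\cM$ and $\cN$ respectively. Then
\begin{equation}\label{moment}
\langle\rho^{1/2},\Delta\rho^{1/2}\rangle=\Tr\sigma\rho^0\le\Tr\sigma\rho^0_\cN=\langle\rho_\cN^{1/2},\Delta_\cN\rho_\cN^{1/2}\rangle\le1\ .
\end{equation}
For $t>0$, the loss of the quasi-entropy of $x\mapsto(t+x)^{-1}$ is
\[
g(t):=\langle\rho^{1/2},(t+\Delta)^{-1}\rho^{1/2}\rangle-\langle\rho_\cN^{1/2},(t+\Delta_\cN)^{-1}\rho_\cN^{1/2}\rangle\ .
\]
With $P_\lambda$ the spectral projections of $\rho$, define
\begin{equation}\label{at}
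a_t:=\sum_{\lambda>0}\lambda(\sigma+t\lambda)^{-1}P_\lambda\ .
\end{equation}
Then $\sigma a_t+ta_t\rho=\rho$ and $a_t\rho^{1/2}=(t+\Delta)^{-1}\rho^{1/2}$. Define $b_t\in\cN$ in the same way from $\rho_\cN$ and $\sigma_\cN$, and put
\[
y_t:=a_t-b_t\ ,\qquad w_t:=y_t\rho^{1/2}\ .
\]

The identity \eqref{energy} below goes back to \cite[Lemma 2.1]{CV20}, and it is stated with both terms in \cite{GW21}. We include a proof that covers degenerate states.

\begin{lemma}\label{basic}
For all $t>0$,
\begin{gather}
\sE(\sigma y_t+ty_t\rho)=0\ ,\label{orth}\\
g(t)=\|\sigma^{1/2}y_t\|_2^2+t\|y_t\rho^{1/2}\|_2^2\ ,\label{energy}\\
0\le g(t)\le\frac1{t(1+t)}\ .\label{apriori}
\end{gather}
\end{lemma}

\begin{proof}
Both $\sE(\sigma a_t+ta_t\rho)$ and $\sE(\sigma b_t+tb_t\rho)$ equal $\rho_\cN$, which gives \eqref{orth}. Thus $y_t$ is orthogonal to $\cN$, and so to $b_t$, for the positive form $q(X,Y)=\Tr X^*(\sigma Y+tY\rho)$. Hence
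\[
q(y_t,y_t)=q(a_t,a_t)-q(b_t,b_t)=\Tr a_t^*\rho-\Tr b_t^*\rho_\cN=g(t)\ ,
\]
which is \eqref{energy}. The first term in the definition of $g(t)$ is at most $1/t$. The second is at least $1/(1+t)$, by Jensen's inequality and \eqref{moment}.
\end{proof}

By \eqref{moment}, the linear term in \eqref{low} makes a non-negative contribution to $\delta_f$. So does an atom of $\mu_f$ at $0$, as one sees by letting $t\downarrow0$ in $g(t)\ge0$. Therefore
\begin{equation}\label{loss}
\delta_f\ge\int_{(0,\infty)}g\dd\mu_f\ge\int_0^\infty g(t)m_f(t)\dd t\ ,\qquad
\delta_*=\int_0^\infty\frac{t\,g(t)}{1+t}\dd t\le1\ .
\end{equation}

Petz's map $U(X)=X\rho_\cN^{-1/2}\rho^{1/2}$ is a Hilbert--Schmidt contraction from $\cN$ to $\cM$. It satisfies $U\rho_\cN^{1/2}=\rho^{1/2}$, and
\begin{equation}\label{wt}
w_t=(t+\Delta)^{-1}\rho^{1/2}-U(t+\Delta_\cN)^{-1}\rho_\cN^{1/2}\ .
\end{equation}
In particular $\|w_t\|_2\le2/t$. Applying \eqref{pow} to $\Delta$ and $\Delta_\cN$, as in \cite{CV18}, we get
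\begin{equation}\label{mellin}
\sigma_\cN^z\rho_\cN^{-z}\rho^{1/2}-\sigma^z\rho^{1/2-z}=\frac{\sin\pi z}\pi\int_0^\infty t^zw_t\dd t\ ,\qquad0<\Re z<1\ .
\end{equation}

\section{Stability of the $f$-relative quasi-entropies}

We begin with the recovery channel. For $s\in\R$ and $z=\frac12+is$, let
\[
Y_s=\sigma_\cN^{\bar z}\sigma^z+\rho_\cN^{\bar z}\rho^z\ ,\qquad Z_s=\big(\sE(Y_sY_s^*)\big)^{1/2}\ ,\qquad V_s=Z_s^{-1}Y_s\ .
\]
Since $\sE(V_sV_s^*)=Z_s^0$, the map
\[
\sR^s(X)=V_s^*XV_s+(\one-Z_s^0)X(\one-Z_s^0)
\]
is a channel from $\cN$ to $\cM$. We average it against a probability measure:
\begin{equation}\label{channel}
\sR_{\rho,\sigma}:=\int_\R\sR^s\dd\nu(s)\ ,\qquad{\rm d}\nu(s)=\frac{\pi\dd s}{2\cosh^2\pi s}\ .
\end{equation}
When $\rho=\sigma$, this is the universal recovery map of \cite{JRSWW}. Let $F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$ denote the fidelity.

\begin{theorem}\label{main}
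Let $\rho$ and $\sigma$ be any density matrices in $\cM$.

\smallskip\noindent{\it (1)} The channel \eqref{channel} satisfies
\begin{equation}\label{mainF}
F\big(\rho,\sR_{\rho,\sigma}(\rho_\cN)\big)+F\big(\sigma,\sR_{\rho,\sigma}(\sigma_\cN)\big)\ge2-\sqrt{2\delta_*}\ ,
\end{equation}
and hence $\err(\sR_{\rho,\sigma})^4\le128\,\delta_*$.

\smallskip\noindent{\it (2)} The Petz map of $\tau=(\rho+\sigma)/2$ satisfies
\begin{equation}\label{mainP}
\err(\sR_\tau)\le2\,\delta_*^{1/4}\log(500/\delta_*)\ .
\end{equation}
\end{theorem}

The right side of \eqref{mainP} is read as $0$ when $\delta_*=0$, and it is increasing on $[0,1]$. The proof is in Section~\ref{sec:proof}. To apply the theorem to a given $f$, one only has to bound $\delta_*$ in terms of $\delta_f$.

\begin{corollary}\label{allf}
The following hold for all $\cN\subset\cM$ and all $\rho,\sigma$.

\smallskip\noindent{\it (1)} If $m_f(t)\ge\kappa t/(1+t)$ for some $\kappa>0$, then $\delta_f\ge\kappa\delta_*\ge\frac\kappa{128}\err(\sR_{\rho,\sigma})^4$.

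\smallskip\noindent{\it (2)} If $f$ is regular, then for all $T>1$,
\[
\tfrac1{128}\err(\sR_{\rho,\sigma})^4\le\delta_*\le\frac2{1+T}+C^f_T\,\delta_f\ .
\]

\noindent{\it (3)} If the support of $\mu_f$ has an accumulation point in $(0,\infty)$, there is a function $\Omega_f$, depending only on $f$, such that $\Omega_f(x)\to0$ as $x\downarrow0$ and $\delta_*\le\Omega_f(\delta_f)$. Thus $\err(\sR_{\rho,\sigma})$ and $\err(\sR_\tau)$ tend to zero with $\delta_f$, uniformly in the states and the algebras.
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{loss}. By \eqref{apriori}, the integrand of $\delta_*$ is at most $(1+t)^{-2}$. So each of $(0,1/T)$ and $(T,\infty)$ contributes at most $1/(1+T)$, while $[1/T,T]$ contributes at most $C_T^f\delta_f$. This proves (2).

For (3), let $\Omega_f(x)$ be the supremum of $\delta_*$ over all algebras and states with $\delta_f\le x$. If $\Omega_f(0+)>0$, there is a sequence of examples with $\delta_f\to0$ and $\delta_*$ bounded away from zero. Their functions $g_j$ are analytic off $(-\infty,0]$, and $|g_j(t)|\le2/{\rm dist}(t,(-\infty,0])$. By Montel's theorem, a subsequence converges locally uniformly to an analytic function $g_\infty$, which is non-negative on $(0,\infty)$. By Fatou's lemma and \eqref{loss}, $g_\infty$ vanishes on the support of $\mu_f$ in $(0,\infty)$, and hence identically. Dominated convergence now gives $\delta_*\to0$ along the subsequence, a contradiction.
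\end{proof}

\begin{remark}
These results extend to any channel $\Phi$. Write $\Phi(\rho)=\Tr_2W\rho W^*$ with $W$ an isometry, and apply them to $W\rho W^*$ and $W\sigma W^*$, with $\cN$ the first tensor factor. Quasi-entropies are unchanged by isometries, and by tensoring both states with the maximally mixed state. Conjugation by $W$ can be undone by a channel. The map in \eqref{mainP} becomes the usual Petz map of $\Phi$ and $\tau$.
\end{remark}

The next theorem shows that the fourth power in Corollary~\ref{allf}(1) cannot be lowered for any $f$ with $f(0)<\infty$.

\begin{theorem}\label{sharp}
Let $\cM=M_3(\C)\oplus M_3(\C)$ and $\cN=\{X\oplus X\}$. For each $x\in(0,1/4]$ there are density matrices $\rho,\sigma\in\cM$ such that $\delta_f=(f(0)-f(1))\,x$ whenever $f(0)<\infty$, while every channel $\sR:\cN\to\cM$ has
\[
\err(\sR)\ge(\sqrt2-1)\,x^{1/4}\ .
\]
\end{theorem}

\begin{proof}
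Write $x=(1-c)^2/4$ with $0\le c<1$. Take unit vectors $v,\psi,\phi\in\C^3$ with $\psi,\phi\perp v$ and $\langle\psi,\phi\rangle=c$. Let $[u]$ denote the projection onto $\C u$, and set
\[
\rho=\tfrac12\big([v+\psi]\oplus[v-\psi]\big)\ ,\qquad\sigma=\tfrac12\big([v+\phi]\oplus[v-\phi]\big)\ .
\]
Both blocks of $\rho_\cN$ equal $\frac14([v]+[\psi])$, and both blocks of $\sigma_\cN$ equal $\frac14([v]+[\phi])$.

If $P$ and $Q$ are projections of the same rank $d$, the relative modular operator of the pair $P/d$, $Q/d$ is the projection $X\mapsto QXP$. Hence $S_f(P/d\,\|\,Q/d)=pf(1)+(1-p)f(0)$ with $p=\Tr PQ/d$. For $(\rho,\sigma)$ we have $p=(1+c)^2/4$, and for $(\rho_\cN,\sigma_\cN)$ we have $p=(1+c^2)/2$. The second value exceeds the first by $x$, which gives the formula for $\delta_f$.

For unit vectors, $\|[u]-[u']\|_1=2\sqrt{1-|\langle u,u'\rangle|^2}$. Therefore
\[
\|\rho-\sigma\|_1=\sqrt{(1-c)(3+c)}\ ,\qquad\|\rho_\cN-\sigma_\cN\|_1=\sqrt{(1-c)(1+c)}\ .
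\]
Since $\sR$ does not increase the trace distance,
\[
2\err(\sR)\ge\|\rho-\sigma\|_1-\|\rho_\cN-\sigma_\cN\|_1\ge(2-\sqrt2)\sqrt{1-c}=2(\sqrt2-1)x^{1/4}\ .\qedhere
\]
\end{proof}

We now turn to the quantity $D_\beta$ of \eqref{defs}. Put
\[
L:=\max\{1,\|\Delta\|,\|\Delta_\cN\|\}\ .
\]
If $\rho$ is invertible, then $U$ is an isometry, $U^*\Delta U=\Delta_\cN$, and equality holds throughout \eqref{moment}. In that case $L=\|\Delta_{\sigma,\rho}\|$.

\begin{theorem}\label{second}
Let $f$ be regular, $0<\beta<1$ and $0\le r\le1$. Let $k\ge1$ be an integer, and put $T=16k^2L$ and $\Lambda=\esssup_{2L\le t\le T}t/m_f(t)$. Then
\begin{multline}\label{secondeq}
\frac\pi{\sin\pi\beta}D_\beta\le\frac{2r^\beta}\beta+\frac{12\sqrt L\;2^{-k}}{(1-\beta)T^{1-\beta}}\\
+\left[\Big(\int_r^T\frac{t^{2\beta-1}}{m_f(t)}\dd t\Big)^{1/2}+\frac{2T^{\beta-1/2}\Lambda^{1/2}}{1-\beta}\right]\delta_f^{1/2}\ .
\end{multline}
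\end{theorem}

This is also proved in Section~\ref{sec:proof}. The gain over the main theorem of \cite{CV18} is the factor $2^{-k}$. The truncation error there is of order $\|\Delta\|T^{\beta-1}$, which forces $T$ to be a negative power of $\delta_f$. Here $T$ may be of order $L\log^2(1/\delta_f)$.

\begin{corollary}\label{expo}
Suppose that $m_f(t)\ge\kappa\min\{t^\alpha,t^{-p}\}$ with $\kappa>0$ and $\alpha,p\ge0$. There is a constant $K$, depending only on $\kappa,\alpha,p,\beta$, such that for $0<\delta_f\le1$,
\[
D_\beta\le K\big[L\log^2(e/\delta_f)\big]^{1+p/2}\,\delta_f^{\min\{1/2,\,\beta/\alpha\}}\ ,
\]
where $\beta/0=\infty$.
\end{corollary}

\begin{proof}
In \eqref{secondeq} take
\begin{equation}\label{choice}
k=\lceil\log_2(e/\delta_f)\rceil\ ,\qquad r=0\ \text{ if }\alpha<2\beta\ ,\qquad r=\delta_f^{1/\alpha}\ \text{ if }\alpha\ge2\beta\ .
\end{equation}
Up to constants, the second term is at most $L^{\beta-1/2}\delta_f$. The integral over $[1,T]$ and the term containing $\Lambda$ contribute at most $T^{\beta+p/2}\delta_f^{1/2}$. The first term and the integral over $[r,1]$ contribute at most $\delta_f^{1/2}$, $(\delta_f\log(e/\delta_f))^{1/2}$ or $\delta_f^{\beta/\alpha}$, according as $\alpha<2\beta$, $\alpha=2\beta$ or $\alpha>2\beta$.
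\end{proof}

The growth hypothesis $C^f_{T,\beta}\le CT^{2c}$ of \cite{CV18} implies that of Corollary~\ref{expo}, with $\alpha=2c$ if $\beta\le1/2$ and $\alpha=2c\beta/(1-\beta)$ if $\beta\ge1/2$. In these two cases, up to logarithms, the exponent
\[
\frac{\beta(1-\beta)}{1+2c(1-\beta)}\ \text{ rises to }\ \min\Big\{\frac12,\frac\beta{2c}\Big\}\ ,\quad\text{and}\quad
\frac{1-\beta}{2(1+c)}\ \text{ rises to }\ \min\Big\{\frac12,\frac{1-\beta}{2c}\Big\}\ .
\]

\section{Examples}

\subsection{Logarithmic function}

For $f=-\log$ we have $f(0)=\infty$, so Theorem~\ref{sharp} does not apply, and the bound of \cite{JRSWW} is stronger than Corollary~\ref{allf}(1). What remains to be discussed is the unrotated Petz map. It is known that $\sR_\sigma$ can violate the fidelity bound of \cite{JRSWW}; see \cite{B23}. We show that it can fail completely, so that some state-dependent factor in the bounds of \cite{CV20,GW21,Y26} is unavoidable.

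\begin{theorem}\label{nogo}
For every $\epsilon>0$ there are $\cN\subset\cM$ and $\rho,\sigma$ with $\delta_{\log}\le\epsilon$ and $\|\sR_\sigma(\rho_\cN)-\rho\|_1\ge2-\epsilon$.
\end{theorem}

\begin{proof}
Fix $r\in(0,1)$ with $2\log(1/r)<\epsilon$, and then $d$ with $2r^{2d}/(1-r)^2\le\epsilon$. Let $J(x_1,\dots,x_d)=(x_2,\dots,x_d,0)$, and put $C=(r-J)(\one-rJ)^{-1}$. This matrix is upper triangular with diagonal entries $r$. It is a contraction, because
\[
\|(\one-rJ)x\|^2-\|(r-J)x\|^2=(1-r^2)(\|x\|^2-\|Jx\|^2)\ge0\ .
\]
Let $\psi$ be the unit vector along $(1,r,\dots,r^{d-1})$. Only the last entry of $(r-J)\psi$ is non-zero, and it is at most $r^d$. The two factors of $C$ commute, so $\|C\psi\|\le r^d/(1-r)$.

For small $h>0$, let $W={\rm diag}(h,h^2,\dots,h^d)$, $B=W^2$ and $A=WC^*CW$. Then $0<A\le B$. Take $\cM=M_d(\C)\oplus M_d(\C)$, $\cN=\{X\oplus X\}$, and
\[
\rho=|\psi\rangle\langle\psi|\oplus0\ ,\qquad\sigma=\big(A\oplus(B-A)\big)/\Tr B\ .
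\]
The first block of the state $\sR_\sigma(\rho_\cN)$ has trace $\langle\psi,B^{-1/2}AB^{-1/2}\psi\rangle=\|C\psi\|^2$. Hence $\|\sR_\sigma(\rho_\cN)-\rho\|_1\ge2-2\|C\psi\|^2\ge2-\epsilon$ for every $h$.

Next, $\delta_{\log}=\langle\psi,(\log B-\log A)\psi\rangle$. Since $C$ is upper triangular, $K:=r^{-1}W^{-1}CW=\one+O(h)$ as $h\downarrow0$. Moreover $A=r^2B'$ with $B'=K^*BK$. The identity
\[
(B'+t)^{-1}=K^{-1}\big(B+t(KK^*)^{-1}\big)^{-1}(K^*)^{-1}
\]
and the bound $B\ge h^{2d}$ show that $\|(B'+t)^{-1}-(B+t)^{-1}\|\le O(h)/(t+h^{2d})$, uniformly in $t>0$. The same norm is also at most $\|B'-B\|/t^2\le O(h)/t^2$. Integrating the first bound over $(0,1)$ and the second over $(1,\infty)$ gives $\|\log B-\log B'\|=O(h\log(1/h))$. Thus $\delta_{\log}\to2\log(1/r)<\epsilon$ as $h\downarrow0$.
\end{proof}

The obstruction disappears at the midpoint. To see this we use the following lemma, which is essentially the estimate of Gao and Wilde \cite{GW21} in the case of a dominated state.

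\begin{lemma}\label{dom}
Let $\rho\le2\tau$ be density matrices, and suppose that $S(\rho\|\tau)-S(\rho_\cN\|\tau_\cN)\le\eta$ with $0<\eta\le1$. Then
\[
\|\sR_\tau(\rho_\cN)-\rho\|_1\le\sqrt\eta\,\big(4+\sqrt{\log(1/\eta)}\big)\ .
\]
\end{lemma}

\begin{proof}
Use Section~\ref{sec:dpi} with $\tau$ in place of $\sigma$, and let $V=\tau^{1/2}\tau_\cN^{-1/2}\rho_\cN^{1/2}$. By \eqref{at} and the formula $x^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(t+x)^{-1}\dd t$,
\[
\rho^{1/2}-V=\frac1\pi\int_0^\infty t^{-1/2}\tau^{1/2}y_t\dd t\ .
\]
So \eqref{energy} gives $\pi\|\rho^{1/2}-V\|_2\le\int_0^\infty\sqrt{g(t)/t}\dd t$. On $(0,\eta)$ use $g(t)\le\Tr\rho^2\tau^{-1}\le2$. On $(1/\eta,\infty)$ use $g(t)\le t^{-2}$. In between, use the Cauchy--Schwarz inequality and $\int g\le\eta$. The result is
\[
\pi\|\rho^{1/2}-V\|_2\le2\sqrt{2\eta}+2\sqrt\eta+\sqrt{2\eta\log(1/\eta)}\ .
\]
Finally, $\sR_\tau(\rho_\cN)=VV^*$ and $\|V\|_2=1$, so $\|VV^*-\rho\|_1\le2\|V-\rho^{1/2}\|_2$.
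\end{proof}

For $\tau=(\rho+\sigma)/2$, the identity $\sR_\tau(\tau_\cN)=\tau$ implies that
\begin{equation}\label{equal}
\err(\sR_\tau)=\|\sR_\tau(\rho_\cN)-\rho\|_1=\|\sR_\tau(\sigma_\cN)-\sigma\|_1\ .
\end{equation}

\begin{corollary}
If $\tau=(\rho+\sigma)/2$ and $0<\delta_{\log}\le1$, then
\[
\err(\sR_\tau)\le\sqrt{\delta_{\log}}\,\Big(4+\sqrt{\log(1/\delta_{\log})}\Big)\ .
\]
\end{corollary}

\begin{proof}
For invertible $\sigma$, differentiating $\Tr\rho\log(\sigma+\lambda\rho)$ in $\lambda$ gives
\[
S(\rho\|\sigma)-S(\rho\|\tau)+\log2=\int_0^1\!\!\int_0^\infty\Tr\big[\big(\rho(\sigma+\lambda\rho+u)^{-1}\big)^2\big]\dd u\dd\lambda\ .
\]
Lieb \cite{L73} proved that $(A,X)\mapsto\int_0^\infty\Tr X^*(A+u)^{-1}X(A+u)^{-1}\dd u$ is jointly convex for $A>0$. It is also unitarily invariant, so it does not increase under $\sE$. Hence $S(\rho\|\tau)-S(\rho_\cN\|\tau_\cN)\le\delta_{\log}$. For general $\sigma$, apply this to $(1-h)\sigma+h\one/n$ and let $h\downarrow0$. Now use Lemma~\ref{dom} and \eqref{equal}.
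\end{proof}

\subsection{Power function}

Let $f(x)=-x^\alpha$ with $0<\alpha<1$. Then $\delta_f=\Tr\rho_\cN^{1-\alpha}\sigma_\cN^\alpha-\Tr\rho^{1-\alpha}\sigma^\alpha$ lies in $[0,1]$.

\begin{corollary}\label{power}
For $f(x)=-x^\alpha$,
\begin{equation}\label{powerA}
\delta_f\ge\frac{\sin\pi\alpha}{\pi}\,\delta_*\ge\frac{\sin\pi\alpha}{128\pi}\err(\sR_{\rho,\sigma})^4\ .
\end{equation}
Moreover, with $K$ depending only on $\alpha$ and $\beta$,
\begin{equation}\label{powerB}
D_\beta\le K\cdot\begin{cases}
\delta_f^{1/2}\,[L\log^2(e/\delta_f)]^{\beta-\alpha/2}&\text{if }\beta>\alpha/2\ ,\\[2pt]
\delta_f^{1/2}\,[\log(eL/\delta_f)]^{1/2}&\text{if }\beta=\alpha/2\ ,\\[2pt]
\delta_f^{\beta/\alpha}&\text{if }\beta<\alpha/2\ .
\end{cases}
\end{equation}
The first line, with $\alpha=0$, also holds for $f=-\log$ when $\delta_f\le1$. In none of these cases can the exponent of $\delta_f$ in \eqref{powerB} be increased.
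\end{corollary}

\begin{proof}
The bound \eqref{powerA} follows from Example~\ref{powex} and Corollary~\ref{allf}(1). If $\delta_f=0$, then $g=0$, and $D_\beta=0$ by \eqref{mellin}. Otherwise make the choice \eqref{choice} in \eqref{secondeq}. The integrand there is a multiple of $t^{2\beta-\alpha-1}$, and $T^{\beta-1/2}\Lambda^{1/2}$ is a multiple of $T^{\beta-\alpha/2}$. The second term is at most a multiple of $L^{\beta-\alpha/2}\delta_f$. This gives \eqref{powerB}.

For optimality, take $\cM=\C^3$, $\cN=\{(x,x,y)\}$ and $\rho=(\frac13,\frac13,\frac13)$, so that $L\le3$, and let $h\downarrow0$. If $\sigma=\frac13(1+h,1-h,1)$, then $D_\beta$ is of order $h$ and $\delta_f$ is of order $h^2$. If $\sigma=(h,3h,1-4h)$, they are of order $h^\beta$ and $h^\alpha$ respectively.
\end{proof}

At $\beta=1/2$, the exponent $1/2$ in \eqref{powerB} replaces the exponent $1/(4+2\alpha)$ of \cite{CV18}.

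\begin{remark}\label{both}
A channel that satisfies \eqref{powerA} has to depend on both states. With the algebras of the last proof, let $\rho=(h,0,1-h)$ and $\sigma=(\frac13,\frac13,\frac13)$. As $h\downarrow0$, the loss tends to zero for the logarithm and for the power functions. If a channel $\sR$ satisfies $\sR(\rho_\cN)=\rho$, then the second entry of $\sR(\sigma_\cN)$ vanishes, and so $\err(\sR)\ge2/3$. This applies to $\sR_\rho$. It also applies to any channel that depends only on $\rho$ and obeys \eqref{powerA} for all $\sigma$, as the case $\sigma=\rho$ shows. For the power functions, the two states may be exchanged in this argument.
\end{remark}

\section{R\'enyi entropy}

\begin{theorem}\label{renyi}
Let $0<\alpha<1$, and let $\rho,\sigma$ be density matrices with $\rho\sigma\ne0$. Then \eqref{introR} holds. No inequality of that form, with a positive constant depending only on $\alpha$, holds with a power smaller than $4$, for any choice of recovery channel. Furthermore, if $S_\alpha(\rho\|\sigma)-S_\alpha(\rho_\cN\|\sigma_\cN)\le\alpha\eta$ with $0<\eta\le1$, then
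\[
\err(\sR_{(\rho+\sigma)/2})\le2\eta^{1/4}\log(500/\eta)\ ,
\]
and, if $\rho$ is invertible,
\[
\err(\sR_\rho)\le K_\alpha\|\Delta_{\sigma,\rho}\|^{\alpha/2}\,\eta^{1/2}\log^\alpha(e^2/\eta)\ ,
\]
where $K_\alpha$ depends only on $\alpha$.
\end{theorem}

\begin{proof}
Let $Q=\Tr\rho^\alpha\sigma^{1-\alpha}$ and $Q_\cN=\Tr\rho_\cN^\alpha\sigma_\cN^{1-\alpha}$. Then $0<Q\le Q_\cN\le1$, and $Q_\cN-Q=\delta_f$ for $f(x)=-x^{1-\alpha}$. By \eqref{powerA} and the inequality $\sin\pi\alpha\ge\pi\alpha(1-\alpha)$,
\[
S_\alpha(\rho\|\sigma)-S_\alpha(\rho_\cN\|\sigma_\cN)=\frac{\log(Q_\cN/Q)}{1-\alpha}\ge\frac{Q_\cN-Q}{1-\alpha}\ge\alpha\,\delta_*\ .
\]
Theorem~\ref{main} now gives \eqref{introR} and the bound for the midpoint. The last bound follows from \eqref{powerB} with $\beta=1/2$, since $\err(\sR_\rho)\le2D_{1/2}$ \cite{CV20}, $\delta_f\le\eta$, and $x^{1/2}\log^\alpha(e^2/x)$ is increasing on $(0,1]$.

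For the states of Theorem~\ref{sharp} we have $Q\ge1/4$ and $Q_\cN-Q=x$. Their R\'enyi loss is therefore at most $4x/(1-\alpha)$, while every channel has error at least $(\sqrt2-1)x^{1/4}$. Letting $x\downarrow0$ proves the optimality.
\end{proof}

\begin{remark}
For $\alpha>1$ there is no state-independent bound. Take $\cM=\C^3$, $\cN=\{(x,x,y)\}$, $\rho=(\frac34,0,\frac14)$ and $\sigma=(\frac{1-h}2,\frac{1-h}2,h)$. As $h\downarrow0$, $Q\to\infty$ and $Q-Q_\cN$ stays bounded, so the R\'enyi loss tends to zero. But $\|\rho-\sigma\|_1-\|\rho_\cN-\sigma_\cN\|_1\to1/2$, and this difference is at most $2\err(\sR)$ for every channel $\sR$.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{sec:proof}

The dependence on the states in earlier bounds comes from estimating a tail of an integral such as \eqref{mellin} in the Hilbert--Schmidt norm. We estimate instead the trace norm of
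\[
H_s:=\sigma_\cN^z\rho_\cN^{\bar z}-\sE(\sigma^z\rho^{\bar z})\ ,\qquad z=\tfrac12+is\ .
\]
Once $\sE$ has been applied, \eqref{orth} lets us pass from one term of \eqref{energy} to the other, and no truncation is needed.

\begin{lemma}\label{gram}
For all density matrices $\rho$ and $\sigma$, $\ \int_\R\|H_s\|_1^2\dd\nu(s)\le2\delta_*$.
\end{lemma}

\begin{proof}
Multiply \eqref{mellin} on the right by $\rho^{1/2}$ and apply $\sE$. Since $1-z=\bar z$ and $\sin\pi z=\cosh\pi s$,
\[
H_s=\frac{\cosh\pi s}\pi\int_0^\infty t^z\,\sE(y_t\rho)\dd t\ .
\]
By \eqref{orth}, $(1+t)\sE(y_t\rho)=\sE(y_t\rho-\sigma y_t)$. Hence $H_s=\pi^{-1}\cosh(\pi s)\,\sE(A_s\rho^{1/2}-\sigma^{1/2}B_s)$, where
\[
A_s=\int_0^\infty\frac{t^{1/2+is}}{1+t}\,y_t\rho^{1/2}\dd t\ ,\qquad B_s=\int_0^\infty\frac{t^{1/2+is}}{1+t}\,\sigma^{1/2}y_t\dd t\ .
\]
These integrals converge absolutely, because $t\|y_t\|$ is bounded by \eqref{at}. By H\"older's inequality,
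\[
\|H_s\|_1^2\le\frac{2\cosh^2\pi s}{\pi^2}\big(\|A_s\|_2^2+\|B_s\|_2^2\big)\ .
\]
Plancherel's theorem in the variable $\log t$ now gives
\begin{align*}
\int_\R\|H_s\|_1^2\dd\nu(s)&\le\frac1\pi\int_\R\big(\|A_s\|_2^2+\|B_s\|_2^2\big)\dd s\\
&=2\int_0^\infty\frac{t^2}{(1+t)^2}\big(\|y_t\rho^{1/2}\|_2^2+\|\sigma^{1/2}y_t\|_2^2\big)\dd t\ .
\end{align*}
Since $t/(1+t)\le\min\{t,1\}$, the last integrand is at most $tg(t)/(1+t)$ by \eqref{energy}.
\end{proof}

To pass from $H_s$ to recovery, we regard it as the difference of two $\cN$-valued Gram matrices. Two familiar ideas then apply. The first is to obtain a recovery channel from Uhlmann's theorem \cite{Uh76}, as is done in approximate error correction \cite{BO10}; the matrix $V_s$ is the optimizer in that theorem, written out. The second is to express the entropy of an ensemble through its Gram matrix, as in \cite{JS00,RFZ10}.

We use standard properties of the fidelity. It is monotone and concave in each argument, and $F(A^*A,B^*B)=\|AB^*\|_1$. For states it obeys the Fuchs--van de Graaf inequalities \cite{FG99},
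\begin{equation}\label{fvdg}
1-F(\gamma,\gamma')\le\tfrac12\|\gamma-\gamma'\|_1\le\sqrt{1-F(\gamma,\gamma')^2}\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
For $z=\frac12+is$, introduce the $2n\times n$ matrices
\[
\Xi=\begin{pmatrix}\sigma^z\\ \rho^z\end{pmatrix}\ ,\qquad\Xi'=\begin{pmatrix}\sigma_\cN^z\\ \rho_\cN^z\end{pmatrix}\ ,
\]
and the three states on $\C^2\otimes\C^n$
\[
G=\tfrac12\,\Xi\,\Xi^*\ ,\qquad G'=\tfrac12\,\Xi'\,\Xi'^*\ ,\qquad\overline G=({\rm id}\otimes\sE)(G)\ .
\]
Both $G'$ and $\overline G$ have diagonal blocks $\sigma_\cN/2$ and $\rho_\cN/2$, and
\begin{equation}\label{Gdiff}
G'-\overline G=\frac12\begin{pmatrix}0&H_s\\ H_s^*&0\end{pmatrix}\ ,\qquad\text{so that}\qquad\|G'-\overline G\|_1=\|H_s\|_1\ .
\end{equation}

\noindent{\bf Part (1).} Since $\sR^s(\rho_\cN)\ge(\rho_\cN^zV_s)^*(\rho_\cN^zV_s)$,
\[
F(\rho,\sR^s(\rho_\cN))\ge\|\rho^zV_s^*\rho_\cN^{\bar z}\|_1\ge\Re\Tr V_s^*\rho_\cN^{\bar z}\rho^z\ .
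\]
Adding the same bound for $\sigma$, we find
\[
F(\rho,\sR^s(\rho_\cN))+F(\sigma,\sR^s(\sigma_\cN))\ge\Re\Tr V_s^*Y_s=\Tr Z_s^{-1}\sE(Y_sY_s^*)=\Tr Z_s\ .
\]
Now $Y_s=\Xi'^*\Xi$, and the blocks of $\Xi'$ lie in $\cN$. Hence $Z_s^2=2\,\Xi'^*\overline G\,\Xi'$, and by \eqref{fvdg} and \eqref{Gdiff},
\[
\Tr Z_s=\sqrt2\,\|\overline G^{1/2}\Xi'\|_1=2F(\overline G,G')\ge2-\|H_s\|_1\ .
\]
Integrate against $\nu$. The concavity of $F$, the Cauchy--Schwarz inequality and Lemma~\ref{gram} give \eqref{mainF}. In particular, each of the two fidelities in \eqref{mainF} is at least $1-\sqrt{2\delta_*}$. By \eqref{fvdg}, $\|\gamma-\gamma'\|_1^2\le8(1-F(\gamma,\gamma'))$, so $\err(\sR_{\rho,\sigma})^2\le8\sqrt{2\delta_*}$.

\medskip
\noindent{\bf Part (2).} Let $\epsilon\in(0,1]$ with $\epsilon\ge\sqrt{\delta_*}$. By Lemma~\ref{gram} we may fix $s$ with $\|H_s\|_1^2\le2\delta_*$. Then $\frac12\|G'-\overline G\|_1\le\epsilon$.

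Write $S(\gamma)=-\Tr\gamma\log\gamma$. Put
\[
\omega=\tfrac12\,{\rm diag}(\sigma,\rho)\ ,\qquad\chi=\tfrac12S(\rho\|\tau)+\tfrac12S(\sigma\|\tau)=S(\tau)-\tfrac12S(\rho)-\tfrac12S(\sigma)\ ,
\]
and define $\omega'$ and $\chi'$ in the same way from $\rho_\cN$ and $\sigma_\cN$. The state $G$ has the same non-zero eigenvalues as $\frac12\Xi^*\Xi=\tau$, and its block diagonal part is $\omega$. Hence
\[
S(G\|\omega)=S(\omega)-S(G)=\log2-\chi\ .
\]
Likewise $S(G'\|\omega')=S(\omega')-S(G')=\log2-\chi'$. By the DPI for ${\rm id}\otimes\sE$,
\[
S(G\|\omega)\ge S(\overline G\|\omega')=S(\omega')-S(\overline G)\ .
\]
Subtracting, we get $\chi-\chi'\le S(\overline G)-S(G')$.

The states $\overline G$ and $G'$ have the same marginal $\tau_\cN$ on $\C^n$, so the last expression is a difference of conditional entropies. Winter's form of the Alicki--Fannes inequality \cite[Lemma 2]{Wi16} states that if $\gamma,\gamma'$ are states on $\C^d\otimes\C^n$ with $\frac12\|\gamma-\gamma'\|_1\le\epsilon\le1$, then their conditional entropies given $\C^n$ differ by at most $2\epsilon\log d+(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon$. With $d=2$, and since $(1+\epsilon)\log(1+\epsilon)\le\epsilon+\epsilon\log2$, this yields
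\[
\chi-\chi'\le\epsilon\ell\ ,\qquad\ell:=\log(8e/\epsilon)>3\ .
\]

So for at least one $\gamma\in\{\rho,\sigma\}$ we have $S(\gamma\|\tau)-S(\gamma_\cN\|\tau_\cN)\le\epsilon\ell$. Also $\gamma\le2\tau$. If $\epsilon\ell\le1$, then Lemma~\ref{dom} and \eqref{equal} give
\[
\err(\sR_\tau)\le\sqrt{\epsilon\ell}\,(4+\sqrt\ell)\le4\sqrt\epsilon\,\ell\ .
\]
If $\epsilon\ell>1$, the bound $\err(\sR_\tau)\le4\sqrt\epsilon\,\ell$ is trivial, since $\err(\sR_\tau)\le2$. Now take $\epsilon=\sqrt{\delta_*}$, or let $\epsilon\downarrow0$ if $\delta_*=0$. Since $64e^2<500$, we obtain \eqref{mainP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By \eqref{mellin}, the left side of \eqref{secondeq} is at most $\int_0^\infty t^\beta\|w_t\|_2\dd t$. As in \cite{CV18}, we split this integral into three parts. Since $\|w_t\|_2\le2/t$, the interval $(0,r)$ contributes at most $2r^\beta/\beta$. By \eqref{energy}, the Cauchy--Schwarz inequality and \eqref{loss},
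\[
\int_r^Tt^\beta\|w_t\|_2\dd t\le\int_r^Tt^{\beta-1/2}g(t)^{1/2}\dd t\le\Big(\int_r^T\frac{t^{2\beta-1}}{m_f(t)}\dd t\Big)^{1/2}\delta_f^{1/2}\ .
\]

The new step is to control $w_t$ for $t>T$ by its values on $[2L,T]$. For $t\ge2L$, put $u=2L/t\in(0,1]$ and expand the resolvents in \eqref{wt}. The terms of order $1/t$ cancel, and
\[
t^2w_t=P(u):=\sum_{j\ge1}(-1)^j\Big(\frac u{2L}\Big)^{j-1}v_j\ ,\qquad v_j=\Delta^j\rho^{1/2}-U\Delta_\cN^j\rho_\cN^{1/2}\ .
\]
By \eqref{moment}, $\|v_j\|_2\le2L^{j-1/2}$. So if $P_k$ is the sum of the first $k$ terms, then
\[
\|P(u)-P_k(u)\|_2\le\theta:=4\sqrt L\,2^{-k}\qquad\text{for }0\le u\le1\ .
\]

Let $M$ be the maximum of $\|P_k\|_2$ on $[0,1]$. Markov's inequality \cite[Section 5.1]{BE95} says that a real polynomial of degree at most $k$ that is bounded by $M$ on $[0,1]$ has derivative bounded by $2k^2M$ there. Applying it to $\Re\langle v,P_k(u)\rangle$ for unit vectors $v$, we get $\|P_k'\|_2\le2k^2M$. Hence $\|P_k\|_2\ge M/2$ on some subinterval of $[0,1]$ of length $1/(4k^2)$. The right half $I$ of this subinterval has length $1/(8k^2)$ and lies in $[1/(8k^2),1]$, which corresponds to $2L\le t\le T$. Changing variables back to $t$,
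\[
\min_I\|P\|_2^2\le8k^2\int_I\|P(u)\|_2^2\dd u\le T\int_{2L}^Tt^2\|w_t\|_2^2\dd t\le T\int_{2L}^Ttg(t)\dd t\le T\Lambda\delta_f\ .
\]
It follows that $M/2\le(T\Lambda\delta_f)^{1/2}+\theta$. Therefore, for all $t\ge2L$,
\[
t^2\|w_t\|_2\le M+\theta\le2(T\Lambda\delta_f)^{1/2}+3\theta\ ,
\]
and so
\[
\int_T^\infty t^\beta\|w_t\|_2\dd t\le\frac{2(T\Lambda\delta_f)^{1/2}+12\sqrt L\,2^{-k}}{(1-\beta)T^{1-\beta}}\ .
\]
Adding the three contributions gives \eqref{secondeq}.
\end{proof}

\end{document}
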